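\documentclass{amsart}
\usepackage{amssymb,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oa}{\overline{a}}
\newcommand{\SN}{{}_{S}N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{graded}{Graded Modules}
\newtheorem*{localcoh}{Local Cohomology}
\newtheorem*{comparison}{The Comparison Map}

\title{Global Extension Modules by Dimension Shifting}
\author{Claude}
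\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective scheme with homogeneous coordinate ring $R$. A theorem of G.~G.~Smith computes the global extension modules $\Ext^{m}(X;\cM,\cN(v))$ of two coherent sheaves from the graded module $\Ext_{R}^{m}(M_{\geq r},N)$, and gives an explicit bound for $r$. We prove this theorem, with the same bound, by a short induction on $m$. The proof uses no spectral sequences, derived categories or duality theorems.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $R$ be the quotient of $S=\kk[x_{0},\ldots,x_{n}]$ by a homogeneous ideal, where $\kk$ is a field and each variable has degree one, and put $X=\Proj(R)$. Finitely generated graded $R$-modules $M$ and $N$ determine coherent sheaves $\cM$ and $\cN$ on $X$. The groups $\Ext^{m}(X;\cM,\cN)$ are defined by injective resolutions of sheaves, whereas Ext modules over $R$ can be found with Gr\"obner bases. Smith \cite[theorem~1]{Smi} showed that the second kind computes the first, once $M$ is replaced by a suitable truncation $M_{\geq r}$. His result extends a method of Eisenbud \cite{Eis} for sheaf cohomology.

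In the statement, $\SN$ is $N$ regarded as an $S$-module, and $\oa_{i}(\SN)$ is the largest degree of a basis element in the $i$-th term of its minimal graded free resolution. The maximum of the empty set is $-\infty$.

\begin{theorem}[Smith] \label{main}
Suppose that $M$ and $N$ are finitely generated graded $R$-modules, and that the integers $m$ and $r$ satisfy
\[ r \geq \max\big\{ \oa_{i}(\SN)-i : n-\ell \leq i \leq \pd_{S}(\SN) \big\}-m+1, \]
where $\ell=\min\{\dim(N),m\}$. Then, as graded $R$-modules,
\[ \big(\Ext_{R}^{m}(M_{\geq r},N)\big)_{\geq 0} \;\cong\; \bigoplus_{v \geq 0} \Ext^{m}\big(X;\cM,\cN(v)\big). \]
\end{theorem}

Smith compares each side with the cohomology of an auxiliary complex $\Hom(X;\cF_{\bullet},\cN(v))$, where $\cF_{\bullet}$ is a locally free resolution of $\cM$. One comparison uses the hypercohomology and local-to-global spectral sequences, and the other uses local duality. The resulting systems of inequalities are then combined. Brown, Dey, Li and Sayrafi \cite{BDLS} follow this two-step plan in their generalization to complexes, as does Li \cite{Li} for noncommutative projective schemes; both use spectral sequences. Yasuda \cite[section~4]{Yas} adapts Smith's argument to bigraded Hom modules.

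We compare the two sides directly. The hypothesis of theorem~\ref{main} forces the local cohomology of $N$ to vanish from degrees that depend on $m$ and $r$ only through the sum $m+r$. Passing from a module to its first syzygy module lowers $m$ by one and raises $r$ by one, so this vanishing can be carried through an induction on $m$. The inductive step is a single diagram of cokernels, and the auxiliary complex never appears. The isomorphism obtained is the natural one induced by sheafification.

The tools are classical. Lemma~\ref{vanishing} is a standard estimate with its standard proof. Smith remarks that his version for sheaves \cite[lemma~2.1]{Smi} can be proved by induction, and Li \cite[lemma~4]{Li} gives such an argument. The growth of the degrees of syzygies is also used in Smith's proof. The degree count closest to proposition~\ref{shifting} is that of Chardin and Divaani-Aazar \cite[section~2]{CD}, who use a spectral sequence to bound Herzog's generalized local cohomology of the pair $(M,N)$ in terms of the regularity of $N$. To reach theorem~\ref{main} along that route, one needs those functors, their spectral sequence, and an exact sequence linking them to global Ext. What we add is the observation that dimension shifting alone gives the theorem with its full bound.

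Section~1 lists the textbook facts that we assume. Section~2 contains the estimate and the induction, and theorem~\ref{main} is deduced in section~3. The last section gives an example.

\section{Preliminaries}

Our references are Hartshorne \cite{Har} for sheaves and Brodmann and Sharp \cite{BS} for local cohomology.

\begin{graded}
Maps of graded modules have degree zero, and $L_{\geq r}=\bigoplus_{d\geq r}L_{d}$. Let $\nn=(x_{0},\ldots,x_{n})$. Suppose that $L$ is a finitely generated graded $R$-module with $L=L_{\geq r}$. A minimal set of homogeneous generators gives an exact sequence
\begin{equation} \tag{SY} \label{SY}
0 \longrightarrow K \longrightarrow F \longrightarrow L \longrightarrow 0,
\qquad F=F_{\geq r}, \quad K=K_{\geq r+1},
\end{equation}
with $F$ free of finite rank. The last equality holds because minimality means $K\subseteq \nn F$.
\end{graded}

\begin{localcoh}
All local cohomology is taken over $S$, and we abbreviate $H_{\nn}^{q}(\SN)$ to $H_{\nn}^{q}(N)$. Besides the long exact sequence, we use three facts.
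\begin{itemize}
\item[(LC.1)] $H_{\nn}^{q}(S)=0$ for $q\neq n+1$, and $H_{\nn}^{n+1}(S)_{d}=0$ for $d\geq -n$. This is the \v{C}ech computation of the cohomology of projective space; compare \cite[theorem~III.5.1]{Har}.
\item[(LC.2)] If $Z$ is a finitely generated graded $S$-module, then $H_{\nn}^{q}(Z)=0$ for $q>\dim(Z)$, and in particular for $q>n+1$ \cite[6.1.2]{BS}.
\item[(LC.3)] The natural map $N_{d}\to H^{0}(X,\cN(d))$ has kernel $H_{\nn}^{0}(N)_{d}$ and cokernel $H_{\nn}^{1}(N)_{d}$, and $H^{j}(X,\cN(d))\cong H_{\nn}^{j+1}(N)_{d}$ for $j\geq 1$ \cite[13.1.6, 20.4.4]{BS}.
\end{itemize}
\end{localcoh}

\begin{comparison}
From now on, $N$ is a fixed finitely generated graded $R$-module. For a finitely generated graded $R$-module $L$ with associated sheaf $\cL$, put
\[ A^{j}(L)=\big(\Ext_{R}^{j}(L,N)\big)_{\geq 0}, \qquad
E^{j}(L)=\bigoplus_{v\geq 0}\Ext^{j}\big(X;\cL,\cN(v)\big). \]
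A form of degree $e$ acts on $E^{j}(L)$ through the multiplication maps $\cN(v)\to\cN(v+e)$. Since sheafification is exact, both $A^{\bullet}$ and $E^{\bullet}$ turn short exact sequences into long exact sequences of graded $R$-modules \cite[proposition~III.6.4]{Har}; they are contravariant $\delta$-functors. Sheafifying homomorphisms defines a natural map $\theta^{0}\colon A^{0}\to E^{0}$. For $j>0$ the functor $A^{j}$ vanishes on free modules, so $A^{\bullet}$ is a universal $\delta$-functor \cite[theorem~III.1.3A]{Har}. Hence $\theta^{0}$ extends uniquely to natural maps of graded $R$-modules
\[ \theta^{j}_{L}\colon A^{j}(L)\longrightarrow E^{j}(L) \]
that commute with the connecting homomorphisms.

For $L=R(-a)$ we have $E^{j}(L)_{v}=H^{j}(X,\cN(a+v))$ \cite[propositions~III.6.3 and III.6.7]{Har}. In degree $v\geq 0$, the map $\theta^{0}_{L}$ is the map of (LC.3) with $d=a+v$, and for $j>0$ the source of $\theta^{j}_{L}$ is zero. Thus, up to a shift of the grading, (LC.3) says that
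\begin{equation} \tag{FM} \label{FM}
\ker\theta^{0}_{R(-a)}\cong H_{\nn}^{0}(N)_{\geq a}, \qquad
\coker\theta^{j}_{R(-a)}\cong H_{\nn}^{j+1}(N)_{\geq a} \quad (j\geq 0).
\end{equation}
\end{comparison}

\section{Bounds for Comparing Extension Modules}

We shift dimension twice, first over $S$ and then over $R$. The first shift bounds the local cohomology of $N$.

\begin{lemma} \label{vanishing}
If $0\leq q\leq n+1$ and $d\geq \oa_{n+1-q}(\SN)-n$, then $H_{\nn}^{q}(N)_{d}=0$.
\end{lemma}

\begin{proof}
Put $i=n+1-q$. Break the minimal free resolution $G_{\bullet}$ of $\SN$ into short exact sequences $0\to Z_{t+1}\to G_{t}\to Z_{t}\to 0$, with $Z_{0}=\SN$. By (LC.1), $H_{\nn}^{q+t}(G_{t})=0$ for $0\leq t<i$, and by (LC.2), $H_{\nn}^{n+2}(Z_{i+1})=0$. The long exact sequences therefore give
\[ H_{\nn}^{q}(Z_{0}) \hookrightarrow H_{\nn}^{q+1}(Z_{1}) \hookrightarrow \cdots \hookrightarrow H_{\nn}^{n+1}(Z_{i}) \twoheadleftarrow H_{\nn}^{n+1}(G_{i}). \]
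The module $G_{i}$ is a direct sum, possibly empty, of modules $S(-a)$ with $a\leq\oa_{i}(\SN)$. For each of them $d-a\geq -n$, so $H_{\nn}^{n+1}(G_{i})_{d}=0$ by (LC.1).
\end{proof}

The second shift turns such vanishing into an isomorphism of extension modules.

\begin{proposition} \label{shifting}
Let $m\geq 0$ and $r$ be integers such that
\begin{equation} \tag{V} \label{V}
H_{\nn}^{q}(N)_{\geq m+r-q}=0 \qquad \text{for } 0\leq q\leq m+1.
\end{equation}
Then $\theta^{m}_{L}$ is an isomorphism for every finitely generated graded $R$-module $L$ with $L=L_{\geq r}$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $r$ and $L$ at once. Take $F$ and $K$ as in \eqref{SY}.

Let $m=0$. By \eqref{V} and \eqref{FM}, $\theta^{0}$ is bijective on free modules of finite rank generated in degrees at least $r$. Applying \eqref{SY} to $K$ gives a presentation $F'\to F\to L\to 0$ by two such modules. Now $A^{0}(L)$ is the kernel of $A^{0}(F)\to A^{0}(F')$, and $E^{0}(L)$ is the kernel of $E^{0}(F)\to E^{0}(F')$. Hence $\theta^{0}_{L}$ is bijective.

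Let $m\geq 1$. By \eqref{V}, both $H_{\nn}^{m}(N)$ and $H_{\nn}^{m+1}(N)$ vanish in degrees at least $r$. So $\theta^{m-1}_{F}$ and $\theta^{m}_{F}$ are surjective, by \eqref{FM}. As $A^{m}(F)=0$, it follows that $E^{m}(F)=0$. The sequence \eqref{SY} thus yields a commutative diagram with exact rows:
\[ \begin{CD}
A^{m-1}(F) @>>> A^{m-1}(K) @>>> A^{m}(L) @>>> 0 \\
@VV{\theta^{m-1}_{F}}V @VV{\theta^{m-1}_{K}}V @VV{\theta^{m}_{L}}V \\
E^{m-1}(F) @>>> E^{m-1}(K) @>>> E^{m}(L) @>>> 0.
\end{CD} \]
Condition \eqref{V} for $(m,r)$ includes condition \eqref{V} for $(m-1,r+1)$, and $K=K_{\geq r+1}$. The middle arrow is therefore bijective by induction. Because the left arrow is surjective, the middle arrow carries the image of $A^{m-1}(F)$ onto the image of $E^{m-1}(F)$. The induced map of cokernels, which is $\theta^{m}_{L}$, is then bijective.
\end{proof}

\section{Computing Global Extension Modules by Truncation}

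It remains to check that Smith's inequality implies \eqref{V}.

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides are zero if $m<0$ or $N=0$, so assume $m\geq 0$ and $N\neq 0$. Let $0\leq q\leq m+1$. If $q>\dim(N)$, then $H_{\nn}^{q}(N)=0$ by (LC.2). Otherwise $q\leq n+1$ and $q\leq \ell+1$, so $i=n+1-q$ is at least $n-\ell$. The hypothesis on $r$ then gives
\[ \oa_{i}(\SN)-n \;\leq\; (m+r+i-1)-n \;=\; m+r-q; \]
this holds also when $i>\pd_{S}(\SN)$, since the left side is then $-\infty$. By lemma~\ref{vanishing}, $H_{\nn}^{q}(N)_{\geq m+r-q}=0$. Thus \eqref{V} holds, and proposition~\ref{shifting} applies to $L=M_{\geq r}$. The sheaf associated to $M_{\geq r}$ is $\cM$, because $M/M_{\geq r}$ has finite length. Hence $\theta^{m}_{L}$ is the required isomorphism of graded $R$-modules.
\end{proof}

\section{An Example}

Smith \cite[section~4]{Smi} shows by machine computation that his bound is attained for the rational quartic curve. The following case can be checked by hand, and it isolates the role of the left arrow in our diagram.

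\begin{example} \label{line}
Take $R=S=\kk[x_{0},x_{1}]$, so that $X=\PP^{1}$, and let $M=\kk$, $N=\nn$ and $m=1$. From the resolution $0\to S(-2)\to S(-1)^{2}\to\nn\to 0$, the bound in theorem~\ref{main} is $r\geq 1$. The conclusion fails for $r=0$. Indeed $\cM=0$, whereas the sequence $0\to\nn\to S\to\kk\to 0$ gives $\Ext_{S}^{1}(\kk,\nn)\cong\Hom_{S}(\kk,\kk)=\kk$, in degree zero.

Here $H_{\nn}^{0}(N)=0$, $H_{\nn}^{1}(N)=\kk$ and $H_{\nn}^{2}(N)=H_{\nn}^{2}(S)$. So for $(m,r)=(1,0)$, the only part of \eqref{V} that fails is the one with $q=m$, which was used to make $\theta^{m-1}_{F}$ surjective.
\end{example}

\begin{remark}
Proposition~2.5 in the arXiv version of \cite{Smi} needs a corresponding surjectivity hypothesis, as its bound involves only the $m$-th term of the resolution of $M$. For the data of example~\ref{line} it allows $e=0$, and would identify $\Ext^{1}_{S}(\kk,\nn)_{\geq 0}=\kk$ with $\Ext^{1}_{S}(\kk,S)_{\geq 0}=0$. As the proof above shows, the statement of theorem~\ref{main} is not affected.
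\end{remark}

\end{document}
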